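\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Funpm}{{\mathbb F_1^\pm}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
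\newcommand{\univ}{\textup{univ}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A direct construction of the moduli space of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Lorscheid proved that matroid bundles of rank $r$ on a finite set $E$ have a fine moduli space $\Mat(r,E)$ among ordered blue $\Funpm$-schemes. Their proof passes through a theory of projective schemes over ordered blueprints. We give a short proof that does not need this theory. We write down $\Mat(r,E)$ as a finite poset with a sheaf of Laurent monomials. The classifying morphism of a bundle is then given by two formulas: on points it records which Pl\"ucker coordinates are invertible, and on functions it substitutes these coordinates into monomials. No affine chart of the base is used, so the universal property holds for all ordered blueprinted spaces over $\Funpm$.
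\end{abstract}

\maketitle

\section{Introduction}

A linear subspace is determined by its Pl\"ucker coordinates, and the Grassmannian carries the universal system of such coordinates. If the coordinates are allowed to lie in structures more general than fields, as in the work of Dress and Wenzel \cite{DW} and of Baker and Bowler \cite{BB}, then the Pl\"ucker relations also describe matroids, oriented matroids and valuated matroids. In \cite{BL}, Baker and Lorscheid introduced families of these objects, called matroid bundles, and found the space that takes the place of the Grassmannian.

The purpose of this note is to give a simpler proof of their main result, which is Theorem A, and in precise form Theorem 5.5, of \cite{BL}. All terms are explained in section \ref{sec:bundles}.

\begin{thmA}[Baker--Lorscheid]\label{thmA}
Let $E$ be a non-empty finite ordered set and $r\in\N$. There is an ordered blue $\Funpm$-scheme $\Mat(r,E)$ with a matroid bundle $\cM_\univ$ such that
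\[
\begin{array}{ccc}
\Hom_\Funpm\big(X,\Mat(r,E)\big) & \longrightarrow & \big\{\text{matroid bundles of rank $r$ on $E$ over $X$}\big\}\\[3pt]
\varphi & \longmapsto & \varphi^*\cM_\univ
\end{array}
\]
is a bijection, natural in $X$, for every ordered blue $\Funpm$-scheme $X$.
\end{thmA}

We prove this, with no extra effort, for every ordered blueprinted space $X$ over $\Funpm$.

\subsection{The idea of the proof}

A point of a classical projective space is determined by the homogeneous polynomials that do not vanish there. Over $\Funpm$, the only nonzero functions are monomials, and sums appear only in relations. A point is therefore determined by the set $S$ of coordinates that are invertible there. We take this as the definition: the points of $\Mat(r,E)$ are the non-empty subsets $S$ of $\binom Er$, and the nonzero functions near $S$ are the monomials of degree $0$ in variables $x_I$ whose denominators involve only indices $I\in S$. The Pl\"ucker relations affect nothing but the partial order.

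For a matroid bundle with coordinates $\Delta(I)$, there is then just one candidate for the classifying morphism, namely
\[
\varphi(p)=\big\{\,I \,\big|\, \Delta(I)\text{ is invertible at }p\,\big\},
\qquad
\varphi^\#\Big(\prod x_I^{e_I}\Big)=\prod\Delta(I)^{e_I}.
\]
Checking that these formulas are forced and that they define a morphism proves the theorem.

\subsection{Relation to earlier work}

The proof in \cite{BL} follows the classical route. It uses the adjunction between $\Spec$ and global sections (Lemma 4.8), the $\Proj$ construction (Theorem 4.12), closed immersions (Lemma 4.14), and the description of morphisms to projective space, which are glued from morphisms into affine charts (Theorem 4.20). The resulting morphism is then factored through the Pl\"ucker embedding. None of these steps occurs in our proof, which takes only definitions from \cite{BL}.

Jarra and Lorscheid extend the theorem to flag matroids, using closed subschemes of products of projective spaces \cite[Thm.\ 3.8]{JL}. Baker, Jin and Lorscheid \cite{BJL} simplify the underlying algebra by passing from ordered blueprints to the narrower class of bands, and Jarra, Lorscheid and Vital \cite{JLV} construct moduli spaces of quiver matroids in that setting. Here we keep the original generality.

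Our ingredients are known, and our contribution is the observation that they suffice. Ratios of generating sections are the classical tool for maps to projective space \cite[Thm.\ II.7.1]{Har}, and \cite{BL} uses them as well. It is well known that monoid schemes \cite{Dei} of finite type are finite posets with a diagram of stalks; cf.\ \cite[section 3.1]{CLS} and \cite[Def.\ 5.2]{Pir}. The points and stalks of $\Mat(r,E)$ are computed in \cite[section 6.1]{BL}, after the theorem has been proved.

Closest in method is the work of S\'anchez Gonz\'alez and Sancho de Salas \cite{SS}. They identify open coverings with continuous maps to a poset of non-empty subsets, and they put a sheaf of rings on this poset that classifies invertible sheaves with generating sections and an auxiliary covering. Their space is in general not a scheme. With monomials in place of polynomials it becomes an ordered blue scheme, and the locality of morphisms determines the covering.

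\subsection{Structure of the paper}

Section \ref{sec:bundles} recalls the definitions and describes matroid bundles by ratios. We construct $\Mat(r,E)$ in section \ref{sec:space} and prove Theorem \ref{thmA} in section \ref{sec:proof}. Section \ref{sec:comparison}, on which the proof does not depend, identifies our space with that of \cite{BL} and describes its rational points.

\section{Matroid bundles and their ratios}\label{sec:bundles}

The definitions in sections \ref{sub:blueprints}--\ref{sub:families} are those of \cite{BL}. All monoids and semirings are commutative.

\subsection{Ordered blueprints}\label{sub:blueprints}

An \textbf{ordered blueprint} $B$ consists of a semiring $B^+$, a partial order on $B^+$ that respects sums and products, and a multiplicative submonoid $B^\bullet$ that contains $0$ and spans $B^+$ additively. The \textbf{elements} and \textbf{units} of $B$ are those of $B^\bullet$, and a \textbf{relation} is an inequality $\sum a_i\leq\sum b_j$ between sums of elements. By a \textbf{multiplicative map} we mean a map on elements that preserves $0$, $1$ and products. A \textbf{morphism} is a multiplicative map that preserves all relations. It extends to the semirings, since an equality is a pair of inequalities.

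The ordered blueprint $\Funpm$ has the elements $0,1,\epsilon$ with $\epsilon^2=1$, and its relations are generated by $0\leq1+\epsilon$. The \textbf{localization} $B\to B[h^{-1}]$ is the universal morphism that turns $h\in B$ into a unit. A \textbf{prime ideal} is a set $\fp$ of elements with $0\in\fp$ and $1\notin\fp$ that contains a product if and only if it contains one of the factors.

\subsection{Ordered blue schemes}

A limit of ordered blueprints consists of the compatible families of elements, with the relations that hold in each component. Thus a presheaf of ordered blueprints is a sheaf precisely when its elements form a sheaf of sets and its relations can be checked locally.

An \textbf{ordered blueprinted space} is a topological space $X$ with such a sheaf $\cO_X$. A section is a \textbf{unit at $p\in X$} if its germ in $\cO_{X,p}$ is a unit, i.e.\ if it is invertible near $p$. A \textbf{morphism} $\varphi:X\to Y$ consists of a continuous map and a morphism $\varphi^\#:\cO_Y\to\varphi_*\cO_X$ that is \textbf{local}: a section that is not a unit at $\varphi(p)$ has an image that is not a unit at $p$.

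The \textbf{spectrum} $\Spec B$ is the set of prime ideals of $B$. The principal opens $V_h=\{\fp\mid h\notin\fp\}$ are a basis of its topology, and its structure sheaf is given by $V_h\mapsto B[h^{-1}]$, with the canonical restriction maps. An \textbf{ordered blue scheme} is an ordered blueprinted space that is locally isomorphic to a spectrum.

An \textbf{$\Funpm$-space} is an ordered blueprinted space with a morphism to the one-point space $\Spec\Funpm$. This means that $0$ is nowhere a unit and that we are given a global section $\epsilon$ with $\epsilon^2=1$ and $0\leq1+\epsilon$. We write $\Hom_\Funpm$ for the morphisms that preserve $\epsilon$. An \textbf{ordered blue $\Funpm$-scheme} is an $\Funpm$-space that is an ordered blue scheme.

\subsection{Invertible sheaves}\label{sub:sheaves}

An \textbf{ordered blue $B$-module} is a partially ordered $B^+$-semimodule with a spanning set of elements that contains $0$ and is stable under $B^\bullet$. Relations, morphisms and sheaves are described as for ordered blueprints. Let $\cL$ be a sheaf of ordered blue $\cO_X$-modules. A section $s\in\cL(V)$ is a \textbf{frame on $V$} if $a\mapsto as$ is an isomorphism $\cO_X|_V\to\cL|_V$. This condition is local, and a multiple $as$ of a frame is a frame exactly when $a$ is a unit. The sheaf $\cL$ is \textbf{invertible} if it has a frame near each point. A family of global sections \textbf{generates} $\cL$ if near each point one of them is a frame, or equivalently, if their germs are never all multiples of non-units.

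Tensor products and pullbacks $\varphi^*\cL=\varphi^{-1}\cL\otimes_{\varphi^{-1}\cO_X}\cO_Y$ along $\varphi:Y\to X$ are formed locally. All that we need about them is the identity $B\otimes_BC=C$. It says that if $s$ is a frame on $V$, then $s\otimes s$ is a frame of $\cL^{\otimes2}$ on $V$ and $\varphi^*s$ is a frame of $\varphi^*\cL$ on $\varphi^{-1}(V)$, with
\[
as\otimes bs=ab\,(s\otimes s)\qquad\text{and}\qquad\varphi^*(as)=\varphi^\#(a)\,\varphi^*s.
\]

\subsection{Families of matroids}\label{sub:families}

Fix $E$ and $r$, and let $\Lambda=\binom Er$ be the set of $r$-subsets of $E$. Let $\cP$ be the set of \textbf{Pl\"ucker polynomials}
\[
\sum_{i\in H'-H}\epsilon^{\sigma(i,H)+\sigma(i,H')}\;x_{H\cup\{i\}}\;x_{H'-\{i\}}
\]
in variables $x_I$ with $I\in\Lambda$, where $H\in\binom E{r-1}$, $H'\in\binom E{r+1}$ and $\sigma(i,H)=\#\{j\in H\mid j\leq i\}$.

\begin{df}
A \textbf{coordinate system} on an $\Funpm$-space $X$ consists of an invertible sheaf $\cL$ and a map $\Delta:\Lambda\to\cL(X)$ whose values generate $\cL$. An \textbf{isomorphism} $(\cL,\Delta)\to(\cL',\Delta')$ is an isomorphism $\cL\to\cL'$ that carries $\Delta$ to $\Delta'$. A coordinate system is a \textbf{Grassmann--Pl\"ucker function} if $0\leq P(\Delta)$ in $\cL^{\otimes2}(X)$ for all $P\in\cP$. The isomorphism classes of Grassmann--Pl\"ucker functions are the \textbf{matroid bundles of rank $r$ on $E$ over $X$}.
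\end{df}

\begin{rem}\label{rem:signs}
Our signs are those in the proof of \cite[Thm.\ 5.6]{BL}, while \cite[Def.\ 5.1]{BL} omits the term $\sigma(i,H)$. The proof below covers both conventions, since it uses only that each $P\in\cP$ is a sum of terms $\epsilon^ax_Ix_J$.
\end{rem}

\subsection{Ratios}

Let $(\cL,\Delta)$ be a coordinate system on $X$. Its \textbf{domain} $X_I$ is the largest open set on which $\Delta(I)$ is a frame. The domains cover $X$. The \textbf{ratio} $\Delta_{J/I}\in\cO_X(X_I)$ is defined by $\Delta(J)=\Delta_{J/I}\,\Delta(I)$. By these definitions,
\begin{gather}
\Delta_{I/I}=1,\qquad\Delta_{J/K}=\Delta_{J/I}\,\Delta_{I/K}\quad\text{on }X_I\cap X_K,\label{eq:cocycle}\\
X_I\cap X_J=\{\,p\in X_I\mid\Delta_{J/I}\text{ is a unit at }p\,\}.\label{eq:unit}
\end{gather}
We write $P(\Delta_{\bullet/I})$ for the result of substituting $\Delta_{J/I}$ for each $x_J$ in $P$.

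\begin{lemma}\label{lem:ratios}
Let $(\cL,\Delta)$ be a coordinate system on $X$.
\begin{enumerate}
\item\label{r1} A second coordinate system $(\cL',\Delta')$ is isomorphic to it if and only if it has the same domains and the same ratios.
\item\label{r2} Its pullback along a morphism $\varphi:Y\to X$ of $\Funpm$-spaces is a coordinate system with domains $\varphi^{-1}(X_I)$ and ratios $\varphi^\#(\Delta_{J/I})$.
\item\label{r3} It is a Grassmann--Pl\"ucker function if and only if $0\leq P(\Delta_{\bullet/I})$ in $\cO_X(X_I)$ for all $P\in\cP$ and $I\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{r1} Isomorphisms preserve domains and ratios. Conversely, if these agree, consider the isomorphism over $X_I$ that sends the frame $\Delta(I)$ to the frame $\Delta'(I)$. It sends every $\Delta(J)$ to $\Delta'(J)$. Hence these isomorphisms agree on overlaps and define an isomorphism over $X$.

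\eqref{r2} On $\varphi^{-1}(X_I)$, the section $\varphi^*\Delta(I)$ is a frame and $\varphi^*\Delta(J)=\varphi^\#(\Delta_{J/I})\,\varphi^*\Delta(I)$. Since $\varphi^\#$ is local, $\varphi^*\Delta(J)$ is a frame near a point $q$ of this set exactly when $\Delta_{J/I}$ is a unit at $\varphi(q)$. By \eqref{eq:unit}, this means that $\varphi(q)\in X_J$.

\eqref{r3} Relations can be checked on the sets $X_I$, where $P(\Delta)$ is $P(\Delta_{\bullet/I})$ times the frame $\Delta(I)\otimes\Delta(I)$.
\end{proof}

In particular, matroid bundles pull back to matroid bundles, and $(\varphi\circ\psi)^*=\psi^*\circ\varphi^*$.

\section{The matroid space}\label{sec:space}

\subsection{The stalks}

A \textbf{monomial} is an element $\epsilon^a\prod_{J\in\Lambda}x_J^{e_J}$ of the group $G=\{1,\epsilon\}\times\Z^\Lambda$, and its \textbf{degree} is $\sum e_J$. For a non-empty subset $S$ of $\Lambda$, let
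\[
A_S^\bullet\ =\ \{0\}\ \cup\ \Big\{\,\epsilon^a\prod x_J^{e_J}\ \Big|\ \sum e_J=0\text{ and }e_J\geq0\text{ for all }J\notin S\,\Big\},
\]
and let $A_S^+$ be its additive span in the group semiring $\N[G]$. Choose $I\in S$, and let $N_S$ be the ideal of $A_S^+$ generated by $1+\epsilon$ and the sums $P/x_I^2$ for $P\in\cP$. The choice of $I$ does not matter, because $x_J/x_I$ is a unit for $J\in S$. We define
\[
u\leq v\quad\Longleftrightarrow\quad v\in u+N_S.
\]
This preorder respects sums and products, and it is antisymmetric since nothing cancels in $\N[G]$. We obtain an ordered blueprint $A_S$. Its units are the monomials that involve only variables $x_J$ with $J\in S$.

\begin{lemma}\label{lem:morphisms}
Let $I\in S$. A multiplicative map $f$ from $A_S$ to an ordered blueprint $B$ is a morphism if and only if its additive extension satisfies $0\leq f(1+\epsilon)$ and $0\leq f(P/x_I^2)$ for all $P\in\cP$.
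\end{lemma}

\begin{proof}
The monomials in $A_S$ are an additive basis of $A_S^+$, so $f$ extends to a morphism of semirings. This extension preserves the order if and only if it maps $N_S$ into $\{b\in B^+\mid0\leq b\}$. The latter set is an ideal, so it suffices to test the generators of $N_S$.
\end{proof}

In particular, the inclusion $A_S\subset A_T$ is a morphism whenever $S\subset T$.

\subsection{The space}

Let $M=\Mat(r,E)$ be the set of non-empty subsets of $\Lambda$. A subset of $M$ is open if it is closed under passing to supersets. The smallest neighbourhood of a point $S$ is
\[
U_S=\{\,T\in M\mid S\subset T\,\}.
\]
We abbreviate $U_{\{I\}}$ and $A_{\{I\}}$ to $U_I$ and $A_I$. Put $\cO_M(\emptyset)=\{0\}$ and, for a non-empty open set $U$,
\[
\cO_M(U)=\bigcap_{S\in U}A_S,
\]
where a relation holds if it holds in every $A_S$ with $S\in U$. The restriction maps between non-empty open sets are the inclusions. All such sets contain the point $\Lambda$, so compatible sections on them are equal. Thus $\cO_M$ is a sheaf. Its stalk at $S$ is $\cO_M(U_S)=A_S$, and the section $\epsilon$ makes $M$ an $\Funpm$-space.

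\begin{prop}\label{prop:scheme}
We have $U_I\simeq\Spec A_I$ for all $I\in\Lambda$. Hence $M$ is an ordered blue $\Funpm$-scheme.
\end{prop}

\begin{proof}
Every nonzero element of $A_I$ is uniquely a product of $1$ or $\epsilon$ with non-negative powers of the elements $t_J=x_J/x_I$ for $J\neq I$. The prime ideals of $A_I$ are therefore the sets
\[
\fp_T=\{0\}\cup\bigcup_{J\notin T}t_JA_I\qquad\text{for }T\in U_I.
\]
Let $h\in A_I$ be nonzero, and let $S$ consist of $I$ and all $J$ such that $t_J$ occurs in $h$. Then $h\notin\fp_T$ if and only if $S\subset T$. So the bijection $T\mapsto\fp_T$ matches the sets $U_S$ with $I\in S$ and the non-empty principal opens, and it is a homeomorphism.

As a monoid, $A_S$ arises from $A_I$ by inverting $h$. By Lemma \ref{lem:morphisms}, a multiplicative map on $A_S$ is a morphism if and only if its restriction to $A_I$ is one. Hence $A_S=A_I[h^{-1}]$. The two structure sheaves thus agree on a basis, with inclusions as restriction maps.
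\end{proof}

\subsection{The universal bundle}\label{sub:universal}

For $S\in M$ and $I\in S$, let $L_S$ be the set $x_IA_S$, with the relations and the module structure transported from $A_S$. Again, the choice of $I$ does not matter. As above, $\cL_\univ(U)=\bigcap_{S\in U}L_S$ defines a sheaf of $\cO_M$-modules. Each $x_I$ is a global section of it and a frame on $U_I$.

For $I\in S$, the element $x_J/x_I$ is a unit of $A_S$ exactly when $J\in S$. Therefore $I\mapsto x_I$ is a coordinate system with domains $U_I$ and ratios $x_J/x_I$. Since $0\leq P/x_I^2$ holds in $A_I$ for all $P\in\cP$, it is a Grassmann--Pl\"ucker function by Lemma \ref{lem:ratios}\,\eqref{r3}. Its class is the \textbf{universal matroid bundle} $\cM_\univ$.

\section{The universal property}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $X$ be any $\Funpm$-space and $(\cL,\Delta)$ a Grassmann--Pl\"ucker function on $X$. By parts \eqref{r1} and \eqref{r2} of Lemma \ref{lem:ratios}, a morphism $\varphi\in\Hom_\Funpm(X,M)$ pulls $\cM_\univ$ back to the class of $(\cL,\Delta)$ if and only if
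\begin{equation}\label{eq:conditions}
\varphi^{-1}(U_I)=X_I\qquad\text{and}\qquad\varphi^\#(x_J/x_I)=\Delta_{J/I}\qquad\text{for all }I,J\in\Lambda.
\end{equation}
We show that exactly one $\varphi$ satisfies these conditions.

\medskip\noindent\textbf{Points.}
The first condition says that
\[
\varphi(p)=\{\,I\in\Lambda\mid p\in X_I\,\}.
\]
This set is non-empty because the domains cover $X$. The map $\varphi$ so defined is continuous, since $\varphi^{-1}(U_S)$ is the open set $X_S=\bigcap_{I\in S}X_I$.

\medskip\noindent\textbf{Functions.}
The sets $U_S$ form a basis of the topology. So a morphism $\cO_M\to\varphi_*\cO_X$ is the same as a family of morphisms $f_S:A_S\to\cO_X(X_S)$ that commutes with restrictions. Let $I\in S$. A monomial $\epsilon^a\prod x_J^{e_J}$ in $A_S$ equals $\epsilon^a\prod(x_J/x_I)^{e_J}$, so the second condition forces
\begin{equation}\label{eq:substitution}
f_S\Big(\epsilon^a\prod x_J^{e_J}\Big)=\epsilon^a\prod\Delta_{J/I}^{\,e_J}
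\qquad\text{and}\qquad f_S(0)=0.
\end{equation}
This proves uniqueness.

For existence, we define $f_S$ by \eqref{eq:substitution}. Negative exponents occur only for $J\in S$, and then $\Delta_{J/I}$ has the inverse $\Delta_{I/J}$ on $X_S$. By \eqref{eq:cocycle}, replacing $I$ with $K\in S$ multiplies the product by $\Delta_{I/K}^{\sum e_J}=1$. Thus $f_S$ is independent of $I$, and consequently the $f_S$ commute with restrictions. They are multiplicative, preserve $\epsilon$ and satisfy \eqref{eq:conditions}. Moreover,
\[
0\ \leq\ P(\Delta_{\bullet/I})\ =\ f_S(P/x_I^2)\qquad\text{for all }P\in\cP
\]
by Lemma \ref{lem:ratios}\,\eqref{r3}. So each $f_S$ is a morphism by Lemma \ref{lem:morphisms}.

\medskip\noindent\textbf{Locality.}
Let $p\in X$ and $I\in S=\varphi(p)$. A non-unit of $A_S$ is $0$ or a multiple of some $x_J/x_I$ with $J\notin S$. Its image is $0$ or a multiple of $\Delta_{J/I}$. As $p\notin X_J$, equation \eqref{eq:unit} shows that the image is not a unit at $p$. Hence $\varphi$ is a morphism of $\Funpm$-spaces.

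\medskip
Thus $\varphi\mapsto\varphi^*\cM_\univ$ is bijective. It is natural in $X$ because $(\varphi\circ\psi)^*=\psi^*\circ\varphi^*$.
\end{proof}

\section{Comparison with the original construction}\label{sec:comparison}

\subsection{The Proj construction}

Let $R$ be the free $\Funpm$-algebra in the variables $x_I$, subject to the relations $0\leq P$ for $P\in\cP$. In \cite{BL}, the matroid space is defined as $\Proj R$. This is the subspace of $\Spec R$ of prime ideals $\fq$ that omit some $x_I$. Its sections are the families of elements of degree $0$ in the localizations $R_\fq$ that are locally given by one fraction. The case $\cP=\emptyset$ is projective space, on which the fractions of degree $1$ form the sheaf $\cO(1)$. The universal bundle of \cite{BL} is the pullback of $\cO(1)$ and its sections $x_I$ to $\Proj R$. We check directly that this is the same pair as ours.

\begin{prop}
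There is an isomorphism $M\simeq\Proj R$ that identifies the two universal bundles.
\end{prop}

\begin{proof}
The elements of $R$ are $0$ and the monomials with non-negative exponents. We have $u\leq v$ in $R^+$ if and only if $v=u+n$ for some $n$ in the ideal generated by $1+\epsilon$ and $\cP$. Indeed, this is the preorder generated by the defining relations, and it is antisymmetric. As in Proposition \ref{prop:scheme}, sending $S$ to the prime ideal $\fq_S$ generated by the $x_J$ with $J\notin S$ is a homeomorphism $M\to\Proj R$.

The localization $R_{\fq_S}$ has the same description as $R$, with negative exponents allowed for $J\in S$. If $v=u+n$ has degree $0$, then so does each term of $n$, since nothing cancels, and so $n\in N_S$. The part of degree $0$ of $R_{\fq_S}$ is therefore $A_S$. Any two non-empty open sets meet, so a section over $U\neq\emptyset$ is a single element of $\bigcap_{S\in U}A_S$. This identifies the structure sheaves.

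The same argument applies to $\cP=\emptyset$, where it identifies $\cO(1)$ with the sheaf of section \ref{sub:universal}. The morphism from $\Proj R$ to projective space is the identity on points and on monomials. By Lemma \ref{lem:ratios}, the pullback of $\cO(1)$ with its sections has domains $U_I$ and ratios $x_J/x_I$, and so it represents $\cM_\univ$.
\end{proof}

\subsection{Rational points}

Let $B$ be an $\Funpm$-algebra with $0\neq1$, for instance an idyll. A \textbf{$B$-matroid} is a map $\Delta:\Lambda\to B$, taken up to multiplication by a unit, that has a unit among its values and satisfies $0\leq P(\Delta)$ for all $P\in\cP$.

\begin{cor}
The set $\Hom_\Funpm\big(\Spec B,\Mat(r,E)\big)$ is in natural bijection with the set of $B$-matroids of rank $r$ on $E$.
\end{cor}

\begin{proof}
The non-units of $B$ form a prime ideal whose only neighbourhood is $X=\Spec B$. So every coordinate system on $X$ has a domain equal to $X$. Up to isomorphism, it is then a map $\Lambda\to\cO_X(X)=B$ with a unit among its values. The automorphisms of the module $\cO_X$ are the multiplications by units of $B$. Thus matroid bundles over $X$ are $B$-matroids, and Theorem \ref{thmA} applies.
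\end{proof}

\end{document}
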